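\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}

\title[Non-Adaptive Strategies in the Semi-Random Graph Process]{Non-Adaptive Strategies for Spanning Graphs in the Semi-Random Graph Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each round of the semi-random graph process, a player is handed a random vertex out of $n$ and joins it to a vertex of their choice. A strategy is non-adaptive if every vertex follows a list of partners fixed before the game begins. Ben-Eliezer, Gishboliner, Hefetz and Krivelevich showed that such strategies need $\Theta(n\sqrt{\log n})$ rounds to build a Hamiltonian cycle or a clique factor. The case of a general graph of bounded degree was left open.

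We prove that $O(n\sqrt{\log n})$ rounds suffice for every spanning graph of bounded degree. For maximum degree $\Delta$ our bound is $13n\max\{\Delta,\sqrt{\Delta\log n}\}$, and its order is also best possible once $\Delta$ exceeds a constant multiple of $\sqrt{\log n}$. We then find the sharp threshold, $2n\sqrt{\log n}$, for Hamiltonian cycles and their powers, perfect matchings, factors, and bounded-degree spanning trees and planar graphs without isolated vertices.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Definitions}
The \textbf{semi-random graph process}, proposed by Michaeli and first studied in~\cite{BHKPSS}, builds graphs $G_0\subseteq G_1\subseteq\cdots$ on $[n]=\{1,\dots,n\}$, where $G_0$ has no edges. In round $t$ a vertex $u_t$ is drawn uniformly at random, independently of the past. The player answers with a vertex $v_t$, and the edge $u_tv_t$ is added. As in~\cite{GMP}, we say that a \textbf{square} lands on $u_t$.

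We study the \textbf{non-adaptive} strategies of Ben-Eliezer, Gishboliner, Hefetz and Krivelevich~\cite{BGHK}. Before the first round, the player gives each vertex $u$ a \textbf{list} $L_u(1),L_u(2),\dots$ of other vertices. When $u$ receives its $i$th square, it is joined to $L_u(i)$, and we say that the \textbf{entry} $(u,i)$ is \textbf{played}. The lists may depend on the graph to be built. We allow repetitions in a list; this makes no difference, since removing them only brings other entries forward. (In~\cite{GMP} the word non-adaptive is applied to a strategy whose answer depends on the round number. Such strategies are not list strategies.)

Logarithms are natural, and \emph{a.a.s.}\ means with probability tending to $1$ as $n\to\infty$. Let $H=H_n$ be a graph on $[n]$. We say that $t=t(n)$ rounds \textbf{suffice} for $H$ if, for some non-adaptive strategy, $G_t$ a.a.s.\ contains a copy of $H$. We say that they \textbf{fail} for $H$ if, for every non-adaptive strategy, $G_t$ a.a.s.\ contains no copy of $H$.

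\subsection{Main Results}
It was shown in~\cite{BGHK} that a non-adaptive player needs $\Omega(n\sqrt{\log n})$ rounds just to remove all isolated vertices, and that $O(n\sqrt{\log n})$ rounds suffice for a Hamiltonian cycle and for a $K_r$-factor. This left open whether $O(n\sqrt{\log n})$ rounds suffice for every graph of bounded degree, which is the non-adaptive form of a question of Alon. For general $H$ we know of no earlier bound better than $(1+o(1))n\log n$, obtained by waiting until each vertex has a square for each of its edges. Our first result answers the question.

\begin{theorem}\label{thm:general}
If $H$ has maximum degree at most $\Delta=\Delta(n)\ge1$, then $13n\max\{\Delta,\sqrt{\Delta\log n}\}$ rounds suffice for $H$.
\end{theorem}

For many graphs we can also determine the leading constant. Call $H$ \textbf{$(\eps,s_0)$-splittable} if one can delete at most $\eps n$ edges so that every component has at most $s_0$ vertices. A family of graphs is \textbf{hyperfinite} if for every $\eps>0$ there is an $s_0$ such that all its members are $(\eps,s_0)$-splittable.

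\begin{theorem}\label{thm:sharp}
For all constants $\Delta\ge1$ and $\delta>0$ there is an $\eps>0$ with the following property. If $s_0$ is a constant and $H$ is an $(\eps,s_0)$-splittable graph of maximum degree at most $\Delta$, then $(2+\delta)n\sqrt{\log n}$ rounds suffice for $H$.
\end{theorem}

\begin{theorem}\label{thm:isolated}
Fix $\delta>0$. If $H$ has no isolated vertices, then $(2-\delta)n\sqrt{\log n}$ rounds fail for $H$.
\end{theorem}

Cycles, their fixed powers, and disjoint unions of copies of a fixed graph are clearly hyperfinite. So are planar graphs of bounded degree, by repeated use of the separator theorem~\cite{LT}. This gives the following.

\begin{corollary}\label{cor:threshold}
Let $H_n$ be a hyperfinite sequence of graphs of bounded degree without isolated vertices. For every $\delta>0$, $(2+\delta)n\sqrt{\log n}$ rounds suffice for $H_n$ and $(2-\delta)n\sqrt{\log n}$ rounds fail. In particular, this holds for a Hamiltonian cycle, a fixed power of one, a perfect matching, an $F$-factor for a fixed connected graph $F\ne K_1$, and any given spanning tree or connected planar graph of bounded degree.
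\end{corollary}

To our knowledge, the constant was not previously known for any of these graphs. One might now guess that $O(n(\Delta+\sqrt{\log n}))$ rounds always suffice. Our last result shows that they do not, and that the dependence on $\Delta$ in Theorem~\ref{thm:general} is the right one for all $\Delta\ge10^5\sqrt{\log n}$.

\begin{theorem}\label{thm:degree}
If $10^5\sqrt{\log n}\le\Delta<n$, then there is a graph $H$ of maximum degree at most $\Delta$ for which $\frac1{200}n\max\{\Delta,\sqrt{\Delta\log n}\}$ rounds fail.
\end{theorem}

\subsection{Previous Results}
Most work on the process concerns adaptive players. Alon asked whether they can build every spanning graph of bounded degree in $O(n)$ rounds. This was confirmed in~\cite{BGHK} with $(3/2+o_\Delta(1))\Delta n$ rounds. Anastos, Collares, Erde, Kang, Schmid and Sorkin~\cite{ACEKSS} improved the bound to the asymptotically optimal $(1/2+o_\Delta(1))\Delta n$. Particular graphs have also been studied, including perfect matchings~\cite{GMPmatch} and triangle factors~\cite{PS}. For Hamiltonian cycles, Gao, MacRury and Pra\l{}at~\cite{GMP} gave a strategy taking $2.01678n$ rounds, which was later improved to less than $2n$~\cite{FGMPS}.

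Our starting point is the \textbf{path augmentation} of~\cite{GMP}. There, a square that lands on the path already built is spent on an edge to a vertex still outside it. When two consecutive vertices of the path have sent edges to the same outside vertex, that vertex is inserted between them. The player in~\cite{GMP} sees which vertices are outside and builds a reservoir of such edges for them. We show that the reservoir can be written into the lists in advance, for all vertices at once, and that it can be used for an arbitrary graph in place of a path.

Several other ideas have earlier sources. The adaptive strategy in~\cite{BGHK} repairs a fixed copy of $H$ by exchanging the roles of two vertices, as we do in Section~\ref{sec:general}. Theorem~\ref{thm:isolated} sharpens the count of isolated vertices in the same paper. Adding $O(k\Delta)$ edges per vertex to protect a graph against $k$ faults is in the spirit of Ajtai et al.~\cite{AABCHNS}. Finally, we resolve conflicts by orienting a sparse random forest, a device familiar from cuckoo hashing~\cite{PR}.

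\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\subsection{Preliminaries}
Let $Z_u$, $u\in[n]$, be independent $\Po(\lambda)$ variables, and let $G(\lambda)$ be the graph obtained by playing the first $Z_u$ entries of each list $L_u$. This is the process stopped after $\Po(\lambda n)$ rounds, a number which is a.a.s.\ $(1+o(1))\lambda n$. Since containing $H$ is an increasing property, we may work with $G(\lambda)$ throughout, at the price of a factor $1+o(1)$ in the number of rounds.

Put $h(x)=1-x+x\log x$. This function decreases from $1$ to $0$ on $[0,1]$. We shall use the Chernoff bound and one integral:
\begin{equation}\label{eq:h}
\PP\big(\Po(\lambda)\le x\lambda\big)\le e^{-\lambda h(x)}\quad(0\le x\le1),\qquad \int_0^1h(x)\,dx=\frac14 .
\end{equation}

Our lists will be built from random bijections that are independent of the $Z_u$. If the construction succeeds a.a.s.\ over both sources of randomness then, by averaging, it succeeds a.a.s.\ for some fixed choice of the bijections. When we require a vertex to list itself, that requirement is to be ignored.

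We call the vertices of $H$ \textbf{roles}. A copy of $H$ is described by a permutation $\phi$ of $[n]$ which \textbf{places} the role $y$ on the vertex $\phi(y)$. The role is \textbf{at home} if $\phi(y)=y$. We write $N(y)$ for the neighbourhood of $y$ in $H$.

\begin{lemma}[Small Clusters]\label{lem:clusters}
Consider a graph with at most $n$ vertices and maximum degree at most $\log n$. Keep each vertex independently with probability at most $e^{-\sqrt{\log n}}$. Then a.a.s.\ every component of the kept subgraph has at most $\log n$ vertices.
\end{lemma}

\begin{proof}
There are at most $n(e\log n)^k$ connected sets of $k$ vertices. For $k=\lceil\log n\rceil$, the expected number that are kept is at most $n(e^{1-\sqrt{\log n}}\log n)^k=o(1)$.
\end{proof}

\subsection{Proof Overview}
Every vertex begins by listing its neighbours in $H$. This builds all of $H$ except near the few vertices that receive too few squares. Such a vertex $v$ cannot be relied on to send any edges, so we insert it elsewhere. We find a role $x$ all of whose neighbours have sent an edge to $v$, and let $v$ take over that role. When $H$ is a cycle, this is a path augmentation. The vertex $x$ then takes over the role of $v$.

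As we do not know which vertices will need help, each one is given $m$ possible partners, one in each of $m$ \textbf{layers}. A layer costs $O(\Delta)$ entries per list and is unusable with probability $e^{-\Omega(\lambda)}$. So we can afford $m=\Theta(\lambda/\Delta)$ layers, and all of them are unusable with probability $e^{-\Omega(\lambda^2/\Delta)}$.

\subsection{A Swapping Strategy}
If $\Delta>\log n$, take $\lambda=12\Delta$ and let each $x$ list $N(x)$. Since $h(1/2)>0.15$, we have $\PP(Z_x<\Delta)\le n^{-1.8}$, and a.a.s.\ all of $H$ is built. From now on assume that $\Delta\le\log n$, and set
\[
\lambda=12\sqrt{\Delta\log n},\qquad m=\lceil 8\log n/\lambda\rceil .
\]
Let $\sigma_1,\dots,\sigma_m$ be independent uniform permutations of $[n]$. The list of $x$ starts with $N(x)$, followed by the three sets
\begin{equation}\label{eq:lists}
\sigma_i^{-1}\big(N(x)\big),\qquad N\big(\sigma_i^{-1}(x)\big),\qquad \sigma_i\Big(N\big(\sigma_i^{-1}(x)\big)\Big)
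\end{equation}
for each $i\in[m]$. This takes at most $\Delta(3m+1)\le2\sqrt{\Delta\log n}+4\Delta\le\lambda/2$ entries.

Call $v$ \textbf{weak} if $Z_v<\lambda/2$, and let $W$ be the set of weak vertices. Every other vertex plays all the entries just described. A \textbf{cluster} is a component of $H[W]$. By~\eqref{eq:h}, Markov's inequality and Lemma~\ref{lem:clusters}, a.a.s.\ $|W|\le\lambda ne^{-0.15\lambda}$ and every cluster has at most $\log n$ vertices. Fix values of the $Z_u$ for which this holds.

\begin{lemma}[Choice of Partners]\label{lem:partners}
A.a.s.\ one can give each cluster $K$ a layer $i(K)$ so that the following holds. The \textbf{partners} $\sigma_{i(K)}(v)$, taken over all clusters $K$ and all $v\in K$, are distinct, lie outside $W$, and are adjacent in $H$ neither to each other nor to $W$.
\end{lemma}

\begin{proof}
Treat the clusters one at a time, and let $X$ be the set of partners chosen before we reach $K$. For each $i$, expose the values $\sigma_i(v)$, $v\in K$, one by one. Reject layer $i$ if one of these values is equal or adjacent to a vertex of $W\cup X$ or to an earlier one of these values. At each step at most $2(\Delta+1)|W|$ values lead to rejection, and the exposed value is uniform on a set of size at least $n-|W|$. Hence, given the past, layer $i$ is rejected with probability at most
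\[
\log n\cdot\frac{2(\Delta+1)|W|}{n-|W|}\le e^{-0.14\lambda},
\]
independently for different $i$. All layers are rejected with probability at most $e^{-0.14\lambda m}\le n^{-1.1}$. Otherwise we let $i(K)$ be a layer that was not rejected. A union bound over the clusters finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $X$ be the set of partners from Lemma~\ref{lem:partners}. Let $\phi$ exchange each weak vertex with its partner and fix all other vertices. We check that $\phi(y)\phi(y')$ is an edge of $G(\lambda)$ for every edge $yy'$ of $H$. Up to symmetry there are four cases.
\begin{enumerate}
\item If $y,y'\notin W\cup X$, then both roles are at home, and $y$ lists $y'$.
\item If $y=\sigma_i(v)$ is the partner of $v$, then $y'\notin W\cup X$. The vertex $\phi(y')=y'$ lists $v=\phi(y)$, by the first set in~\eqref{eq:lists}.
\item If $y\in W$ and $y'\notin W$, then $y'\notin X$. The partner $\phi(y)$ lists $y'=\phi(y')$, by the second set.
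\item If $y,y'\in W$, then they lie in one cluster and use the same layer. The partner $\phi(y)$ lists $\phi(y')$, by the third set.
\end{enumerate}
In each case the listing vertex is not weak, so the entry is played.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

\subsection{Proof Overview}
An entry in position $x\lambda$ is left unplayed with probability roughly $e^{-\lambda h(x)}$. If each vertex is listed once in each position, then by~\eqref{eq:h} it is isolated with probability roughly $e^{-\lambda^2/4}$. This explains the constant $2$. To attain it, a vertex must be rescued even when almost all the entries pointing to it are unplayed. Moreover, almost all entries must serve this one purpose.

We cut $H$ into tiles with small boundary and group the tiles into blocks, which are made into cliques at constant cost. A tile containing a vertex with very few squares is absorbed into a block. Inside a clique roles can be moved freely, so any $\Delta$ vertices that have sent an edge to $v$ can be rearranged to make an augmentation for $v$. The roles of the absorbed tile also move into the clique. Only its boundary needs additional entries, and these are a small fraction of the total.

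\subsection{Tiles, Blocks and Lists}
We prove that $G(\lambda)$ a.a.s.\ contains $H$ for $\lambda=(2+\delta)\sqrt{\log n}$. This is enough because $\delta$ is arbitrary. Choose $\eps>0$ such that
\begin{equation}\label{eq:eps}
3\eps(\Delta+1)<1\qquad\text{and}\qquad\frac{1-3\eps}{1+6\Delta\eps}>\frac1{1+\delta/2}.
\end{equation}
The following lemma is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}[Ordering]\label{lem:order}
Let $H$ be $(\eps,s_0)$-splittable and let $s\ge4s_0/\eps$. The vertices of $H$ can be ordered so that every interval of $s$ vertices contains at most $3\eps s$ vertices with a neighbour outside the interval.
\end{lemma}

Fix $s=\lceil4s_0/\eps\rceil$, and put $p=\lfloor3\eps s\rfloor$ and $s'=s-p$. By~\eqref{eq:eps}, $p(\Delta+1)<s$, and so $p<s'$. Let $R$ be a multiple of $s'$, and put
\[
R'=R-\Delta s,\qquad w=\frac{R(s+2\Delta p)}{s'} .
\]
By~\eqref{eq:eps} we can take $R$ to be a constant so large that
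\begin{equation}\label{eq:ratio}
R'/w\ge1/(1+\delta/2).
\end{equation}

Cut the order of Lemma~\ref{lem:order} into \textbf{tiles} of $s$ consecutive vertices, and group these into \textbf{blocks} of $R$ tiles, leaving fewer than $Rs$ \textbf{leftover} vertices in no tile. Let $q$ be the number of tiles. Number the tiles of each block from $1$ to $R$. In each tile choose $p$ \textbf{ports}, including all vertices with a neighbour outside the tile, and number them from $1$ to $p$. Label the other $s'$ vertices of the tile by the residues modulo $s'$.

A \textbf{slot} is a pair $(B,\kappa)$, where $B$ is a block and $\kappa\in[R]$. There are $q$ slots. Define
\[
\ell_i=Rs+\Delta+iw,\qquad m=\max\{i:\ell_i\le\lambda\}.
\]
For each layer $i\in[m]$, independently, choose a uniform bijection from tiles to slots. Suppose that in layer $i$ the tile $A$ receives the slot $(B,\kappa)$. We write $B_i(A)=B$ and make two definitions.
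\begin{itemize}
\item The \textbf{anchors} of $A$ are the $R$ vertices of $B$ with label $\kappa$, one in each tile of $B$.
\item If $y$ is the $b$th port of $A$ and $j\in[R]$, then the \textbf{stand-in} $y^{i,j}$ is the vertex with label $\kappa+b$ in the $j$th tile of $B$.
\end{itemize}
Since $p<s'$, the anchors and stand-ins of $A$ in layer $i$ are all distinct. None of them is a port.

The first $\ell_0$ entries of each list contain the neighbours of the vertex in $H$ and the other vertices of its block, if it has one. Positions $\ell_{i-1}+1,\dots,\ell_i$ are reserved for layer $i$, and are filled as follows.
\begin{enumerate}
\item[(L1)] Each anchor of $A$ lists all $s$ vertices of $A$.
\item[(L2)] For each port $y$ of $A$, each $j\in[R]$ and each $z\in N(y)\setminus A$, the stand-in $y^{i,j}$ lists $z$. If $z$ lies in a tile, then $z$ is a port, and $y^{i,j}$ also lists $z^{i,j}$.
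\end{enumerate}
In one layer a vertex is an anchor for at most $R/s'$ tiles and a stand-in for at most $pR/s'$ ports. So it needs at most $w$ entries, as required. Unused positions are filled arbitrarily.

\subsection{Absorbing the Damaged Tiles}
A tile is \textbf{$i$-strong} if $Z_u\ge\ell_i$ for all its vertices $u$. It is \textbf{damaged} if it is not $0$-strong. Let $\cD$ be the set of damaged tiles. Two tiles are adjacent if an edge of $H$ joins them, and in this section a \textbf{cluster} is a component of $\cD$ under this adjacency.

For a cluster $K$ and $i\in[m]$, let
\[
J_i(K)=\{j\in[R]:\text{ the $j$th tile of $B_i(A)$ is $i$-strong for every }A\in K\}.
\]
We say that layer $i$ is \textbf{good} for $K$ if $|J_i(K)|\ge\Delta s$.

\begin{lemma}[Absorption]\label{lem:absorb}
Suppose that $Z_u\ge\ell_0$ for every leftover vertex $u$. Suppose also that each cluster $K$ is given a good layer $i(K)$, and that the blocks $B_{i(K)}(A)$, taken over all clusters $K$ and all $A\in K$, are distinct. Then $G(\lambda)$ contains a copy of $H$.
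\end{lemma}

\begin{proof}
Consider a cluster $K$, and write $i=i(K)$, $J=J_i(K)$ and $j=\min J$. For $A\in K$, let $U_A$ be the union of the tiles of $B_i(A)$ whose numbers lie in $J$. These tiles are $i$-strong and hence undamaged, so $U_A$ is a clique in $G(\lambda)$. The sets $A\cup U_A$, $A\in\cD$, are pairwise disjoint. We permute the roles within each of them and leave all other roles at home.

As $p(\Delta+1)<s$, every tile has a role that is neither a port nor adjacent to one of its ports. All neighbours of such a role lie in the same tile. Choose such roles $x_1,\dots,x_s$ in $s$ different tiles of $U_A$, and place the roles of $A\cup U_A$ as follows.
\begin{enumerate}
\item The ports in $U_A$ stay at home.
\item Each port $y$ of $A$ goes to its stand-in $y^{i,j}$.
\item The roles $x_1,\dots,x_s$ go to the $s$ vertices of $A$.
\item The neighbours of $x_1,\dots,x_s$ go to distinct anchors of $A$ in $U_A$. There are at most $\Delta s$ such neighbours and $|J|\ge\Delta s$ such anchors.
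\item All other roles go to the remaining vertices of $U_A$.
\end{enumerate}

Take an edge of $H$ inside $A$ or inside a tile of $U_A$. If it meets $\{x_1,\dots,x_s\}$, then its image joins an anchor in an $i$-strong tile to a vertex of $A$, and is present by (L1). Otherwise its image lies in the clique $U_A$. An edge inside any other tile has both ends at home, and is present because that tile is undamaged.

The ends of every remaining edge $yz$ are ports or leftover vertices. If neither is in a damaged tile, then both are at home and $y$ has played its entry for $z$. Suppose that $y$ is in a damaged tile, so that it is placed on $y^{i,j}$ for the values $i,j$ of its cluster. If $z$ is not in a damaged tile, then it is at home. If it is, then its tile is in the same cluster, so $z$ is placed on $z^{i,j}$. In both cases the required edge is present by (L2), because $y^{i,j}$ lies in an $i$-strong tile.
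\end{proof}

\subsection{Choosing the Layers}
By~\eqref{eq:h}, a tile fails to be $i$-strong with probability at most
\[
\theta_i=s\,e^{-\lambda h(\ell_i/\lambda)},
\]
independently for different tiles. In particular $\theta_0=e^{-(1+o(1))\lambda}$. Let $d_i(B)$ be the number of tiles of $B$ that are not $i$-strong. A.a.s.\ the $Z_u$ have the following properties.
\begin{enumerate}
\item[(P1)] Every leftover vertex $u$ has $Z_u\ge\ell_0$.
\item[(P2)] $|\cD|\le qe^{-\lambda/2}$, and every cluster has at most $\log n$ tiles.
\item[(P3)] For all $i\in[m]$ and $d\in[R]$, the proportion of blocks with $d_i(B)\ge d$ is at most $\lambda^2\theta_i^d$.
\end{enumerate}
Indeed, (P1) concerns a bounded number of vertices, and (P2) follows from Markov's inequality and Lemma~\ref{lem:clusters}. The proportion in (P3) has expectation at most $2^R\theta_i^d$, so (P3) fails with probability at most $mR2^R/\lambda^2=o(1)$. We now fix values of the $Z_u$ satisfying (P1)--(P3). Only the bijections remain random.

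\begin{lemma}[Two Good Layers]\label{lem:good}
A.a.s.\ every cluster has at least two good layers.
\end{lemma}

\begin{proof}
Fix a cluster $K$. If layer $i$ is not good for $K$, then $\sum_{A\in K}d_i(B_i(A))\ge R'$. So there are integers $d_A\ge0$ with sum $R'$ such that $d_i(B_i(A))\ge d_A$ for all $A\in K$. There are at most $|K|^{R'}\le\lambda^{2R}$ choices of these integers, and each choice has at most $R$ positive terms. Expose the slots of the corresponding tiles one by one. By (P3), each satisfies its condition with conditional probability at most $2\lambda^2\theta_i^{d_A}$. Therefore
\[
\PP(\text{layer $i$ is not good for }K)\le\lambda^{2R}(2\lambda^2)^R\theta_i^{R'}\le\lambda^{C}e^{-R'\lambda h(\ell_i/\lambda)}
\]
for a constant $C$. The points $\ell_i/\lambda$ are spaced $w/\lambda$ apart and $h$ is monotone, so~\eqref{eq:h} gives
\[
\sum_{i=1}^mh(\ell_i/\lambda)=\frac{\lambda}{4w}+O(1).
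\]
Omitting one term changes this sum by at most $1$. Since the layers are independent and $m\le\lambda$, the probability that $K$ has at most one good layer is at most
\[
m\lambda^{Cm}\exp\Big(-\frac{R'\lambda^2}{4w}+O(\lambda)\Big)=n^{-(1+\delta/2)^2R'/w+o(1)}\le n^{-1-\delta/2+o(1)},
\]
by~\eqref{eq:ratio}. There are at most $n$ clusters.
\end{proof}

Two layers turn out to be enough to keep the clusters out of each other's way. Let $\cI$ be the bipartite multigraph whose vertices are the clusters and the blocks. It has one edge for each pair $(A,i)\in\cD\times[m]$, joining the cluster of $A$ to the block $B_i(A)$.

\begin{lemma}[No Cycles]\label{lem:forest}
A.a.s.\ $\cI$ is a forest. In particular, it has no multiple edges.
\end{lemma}

\begin{proof}
For $k\ge1$, a cycle of length $2k$ is specified by a sequence of $k$ distinct clusters, two distinct pairs $(A,i)$ at each of them, and a sequence of $k$ blocks. Expose the slots of these $2k$ pairs one by one. Each lies in its prescribed block with conditional probability at most $R/(q-|\cD|)\le2R/q$. By (P2), the expected number of such cycles is at most
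\[
\Big(\sum_K(m|K|)^2\cdot\frac qR\cdot\frac{4R^2}{q^2}\Big)^k\le\big(4Rm^2e^{-\lambda/2}\log n\big)^k .
\]
The sum over $k\ge1$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume the conclusions of Lemmas~\ref{lem:good} and~\ref{lem:forest}, and root each tree of $\cI$ at a block. Every cluster $K$ has one edge to its parent, and this edge belongs to one layer. Let $i(K)$ be a good layer different from that one. All the edges $(A,i(K))$, $A\in K$, then lead from $K$ to its children. A block has at most one edge to a parent, so no block is used twice. By (P1) and Lemma~\ref{lem:absorb}, $G(\lambda)$ contains $H$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:isolated} and~\ref{thm:degree}}

\subsection{The Cost of an Entry}
Fix any lists, and suppose that $\lambda\to\infty$ and $\lambda\le\frac1{100}\log n$. Then $\PP(Z_u>\log n)\le(e/100)^{\log n}\le n^{-3}$, so a.a.s.\ only positions up to $\log n$ are played. In this section, ``entry'' always means an entry in one of these positions.

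Define the \textbf{cost} of the entry $(u,i)$ to be
\[
g(i)=-\log\PP\big(\Po(\lambda)<i\big).
\]
The cost of a set of entries is the sum of their costs. A set is \textbf{missed} if none of its entries is played. Only the earliest entry from each list matters for this event, so a set of cost $a$ is missed with probability at least $e^{-a}$. The next two lemmas are proved in Appendix~\ref{sec:appendix}.

\begin{lemma}[Total Cost]\label{lem:cost}
$\sum_{i\ge1}g(i)\le(1/4+o(1))\lambda^2$.
\end{lemma}

\begin{lemma}[Cheap Sets are Missed]\label{lem:missed}
Fix $0<\theta<1$. Consider a family of $\Omega(n)$ sets of entries, each of cost at most $\theta\log n$, such that no entry lies in more than two of them. Then a.a.s.\ at least $n^{1-\theta}/\log^3n$ of the sets are missed.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
As $\delta$ is arbitrary, it is enough to find an isolated vertex in $G(\lambda)$ for $\lambda=(2-\delta)\sqrt{\log n}$ and $0<\delta<1$. Let $\cE_v$ consist of $(v,1)$ and all entries $(u,i)$ with $L_u(i)=v$. Each entry lies in at most two of these sets. Since $g(1)=\lambda$, Lemma~\ref{lem:cost} shows that their average cost is at most $((1-\delta/2)^2+o(1))\log n$. By Markov's inequality, at least $(\delta/2-o(1))n$ of them have cost at most $(1-\delta/2)\log n$. By Lemma~\ref{lem:missed}, a.a.s.\ some $\cE_v$ is missed, and then $v$ is isolated.
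\end{proof}

\subsection{A Graph That Is Hard to Move}
We turn to Theorem~\ref{thm:degree}. If $\Delta>\log n$, any graph with maximum degree at most $\Delta$ and at least $\Delta n/5$ edges will do. So assume that $10^5\sqrt{\log n}\le\Delta\le\log n$, and set
\[
\lambda=\tfrac1{100}\sqrt{\Delta\log n},\qquad k=\lceil10^4\log n/\Delta\rceil\le\tfrac15\sqrt{\log n}.
\]
We shall find an $H$ for which, whatever the lists, most roles have few possible positions and an entry can rarely serve two different edges. The total cost $n\lambda^2/4$ must then be divided among $\Omega(\Delta n)$ edges, instead of $n$ vertices.

A \textbf{menu} is a set $P$ of pairs $(y,u)$, where $y$ is a role and $u$ is a vertex, such that each role is in at most $k$ pairs and each vertex is in at most $\lfloor n^{0.1}\rfloor$ pairs. Write $P(y)=\{u:(y,u)\in P\}$. A pair of vertices \textbf{fits} a pair of roles $yy'$ if it can be written as $uu'$ with $u\in P(y)$ and $u'\in P(y')$. Two distinct pairs of roles are \textbf{parallel} if some pair of vertices fits both.

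\begin{lemma}[Few Parallel Edges]\label{lem:parallel}
For large $n$ there is a graph $H$ with maximum degree at most $\Delta$ and at least $\Delta n/5$ edges which has the following property. For every menu there is a set $E_0$ of at most $4kn$ edges of $H$ such that no two edges outside $E_0$ are parallel.
\end{lemma}

\begin{proof}
Let $H'$ be the binomial random graph with edge probability $\Delta/(2n)$. For a fixed menu there are at most $k^2n^{2.2}$ couples of parallel pairs. The probability that $2kn$ of these couples consist of $4kn$ distinct edges of $H'$ is at most
\[
\Big(\frac{ek^2n^{2.2}}{2kn}\cdot\frac{\Delta^2}{4n^2}\Big)^{2kn}\le n^{-1.5kn}.
\]
There are at most $(n+1)^{kn}$ menus, so a.a.s.\ this happens for none of them. For each menu, the edges in a maximal family of disjoint couples then form a suitable $E_0$.

Obtain $H$ by deleting all edges that meet a vertex of degree greater than $\Delta$. The property passes to subgraphs. Since $\Delta\to\infty$, the expected number of deleted edges is $o(\Delta n)$, and so $H$ a.a.s.\ has $(1/4+o(1))\Delta n$ edges.
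\end{proof}

Fix such an $H$, and then fix any lists. Let $\Gamma$ be the graph obtained by playing all entries. It has at most $n\log n$ edges, and a.a.s.\ $G(\lambda)\subseteq\Gamma$.

\begin{lemma}[Rigidity]\label{lem:rigid}
There are a menu $P$ and a set $E_1$ of at least $0.08\Delta n$ edges of $H$, no two of them parallel, with the following property. For every embedding $\phi$ of $H$ into $\Gamma$, the pair $\phi(e)$ fits $e$ for all but at most $n^{0.92}$ edges $e\in E_1$.
\end{lemma}

\begin{proof}
For a menu $P$, let $f(P)$ count the triples $(y,u,y')$ such that $(y,u)\in P$, $yy'\in E(H)$, and $u$ has a neighbour in $P(y')$ in the graph $\Gamma$. Take $E_0$ from Lemma~\ref{lem:parallel}. An edge of $E_0$ accounts for at most $2k$ triples. Every other triple is witnessed by an edge of $\Gamma$ that fits $yy'$. An edge of $\Gamma$ fits at most one edge outside $E_0$, and so witnesses at most four such triples. Hence
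\[
f(P)\le8k^2n+4n\log n\le5n\log n .
\]

Now choose $P$ to maximize $f(P)-\Delta|P|/20$. Comparison with the empty menu gives $|P|\le100n\log n/\Delta\le kn/100$. So at most $n/100$ roles have $|P(y)|=k$. Delete these roles from $H$, and then repeatedly delete roles of degree less than $\Delta/10$. The remaining graph $H^*$ has minimum degree at least $\Delta/10$, and it has at least $(\frac15-\frac1{100}-\frac1{10})\Delta n$ edges. As $4k\le\Delta/100$, the set $E_1=E(H^*)\setminus E_0$ has at least $0.08\Delta n$ edges.

Call a vertex \textbf{full} if it is in $\lfloor n^{0.1}\rfloor$ pairs of $P$. There are at most $n^{0.91}$ full vertices. Given $\phi$, let
\[
Y=\{y\in V(H^*):\phi(y)\text{ is full}\},\qquad A=\{y\in V(H^*)\setminus Y:\phi(y)\notin P(y)\}.
\]
Because $\phi$ is injective, $|Y|\le n^{0.91}$, and $P'=P\cup\{(y,\phi(y)):y\in A\}$ is again a menu. Every $y'\in V(H^*)\setminus Y$ satisfies $\phi(y')\in P'(y')$. So whenever $y\in A$ and $y'\notin Y$ are adjacent in $H^*$, the triple $(y,\phi(y),y')$ is counted by $f(P')$ and not by $f(P)$. By the choice of $P$,
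\[
\frac{\Delta}{10}|A|-\Delta|Y|\le f(P')-f(P)\le\frac\Delta{20}|A|,
\]
and thus $|A|\le20|Y|$. If $e\in E_1$ avoids $A\cup Y$, then $\phi(e)$ fits $e$. At most $21\Delta n^{0.91}\le n^{0.92}$ edges meet $A\cup Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Take $P$ and $E_1$ from Lemma~\ref{lem:rigid}. For $e\in E_1$, let $\cE_e$ be the set of entries $(u,i)$ for which $\{u,L_u(i)\}$ fits $e$. No two edges of $E_1$ are parallel, so these sets are disjoint. By Lemma~\ref{lem:cost} their total cost is at most $n\lambda^2/3$. Therefore at least half of them have cost at most $9\lambda^2/\Delta\le0.01\log n$.

By Lemma~\ref{lem:missed}, a.a.s.\ at least $n^{0.98}$ of the sets $\cE_e$ are missed. For each such $e$, no edge of $G(\lambda)$ fits $e$. By Lemma~\ref{lem:rigid}, $G(\lambda)$ contains no copy of $H$. The theorem follows, since $\lambda n/2=\frac1{200}n\sqrt{\Delta\log n}$.
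\end{proof}

\section{Conclusion and Open Problems}

For every spanning graph of bounded degree without isolated vertices, the non-adaptive player needs $\Theta(n\sqrt{\log n})$ rounds, and for hyperfinite graphs the leading constant is $2$. We have not determined the constant for other graphs of bounded degree. For a random cubic graph, for instance, our results place it between $2$ and $13\sqrt3$. Is it always $2$? The strategy behind Theorem~\ref{thm:sharp} spends entries on every edge between tiles, so expanders would need a different idea.

We also do not know the order of the worst case when $1\ll\Delta\ll\sqrt{\log n}$. Lemma~\ref{lem:parallel} says nothing once $k$ exceeds $\Delta$, and it is possible that in this range one entry can protect many edges at once.

Finally, it would be interesting to interpolate between the lists studied here and the fully adaptive play of~\cite{GMP}. How many rounds are needed for a Hamiltonian cycle if the player may inspect the graph and rewrite the lists a fixed number of times?

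\appendix

\section{Proofs of Lemmas~\ref{lem:order}, \ref{lem:cost} and~\ref{lem:missed}}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Delete at most $\eps n$ edges so that all components have at most $s_0$ vertices, and mark the ends of the deleted edges. Let $\rho\le2\eps$ be the proportion of marked vertices. The \emph{excess} of a component $C$ is its number of marked vertices minus $\rho|C|$. The excesses lie in $[-s_0,s_0]$ and sum to zero.

We order the components so that all partial sums of the excesses lie in $[-s_0,s_0]$. To do so, take next a component of non-positive excess when the current sum is non-negative, and one of positive excess otherwise. Such a component exists because the total is zero. Now list the vertices component by component.

An interval of $s$ vertices consists of consecutive whole components and parts of at most two others. The whole components contain at most $\rho s+2s_0$ marked vertices. A vertex with a neighbour outside the interval is one of these or lies in one of the two parts. So there are at most $2\eps s+4s_0\le3\eps s$ such vertices.
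\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
For integers $0\le j\le\lambda$, use $\PP(\Po(\lambda)<j+1)\ge e^{-\lambda}\lambda^j/j!$ and $j!\le e(j+1)(j/e)^j$. These give
\[
g(j+1)\le\lambda h(j/\lambda)+\log\big(e(\lambda+1)\big).
\]
Since $h$ is decreasing, the sum of these terms is at most $\lambda(1+\lambda/4)+O(\lambda\log\lambda)$, by~\eqref{eq:h}.

For $j>\lambda$ and large $\lambda$, the central limit theorem gives $\PP(\Po(\lambda)<j+1)\ge1/3$. As $-\log x\le(1-x)/x$, we get $g(j+1)\le3\,\PP(\Po(\lambda)\ge j+1)$. These terms sum to at most $3\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:missed}]
The sizes of the sets sum to at most $2n\log n$, so $\Omega(n)$ of them have size $O(\log n)$. Each list meets at most $2\log n$ sets. We can therefore greedily choose $\Omega(n/\log^2n)$ sets, no two of which meet the same list. These are missed independently, each with probability at least $n^{-\theta}$. The lemma follows from the Chernoff bound.
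\end{proof}

\end{document}
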